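\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newenvironment{proof}{\noindent\textbf{Proof.} }{\hfill$\Box$\medskip}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Kp}{K^{\mathrm{pr}}}
\newcommand{\sC}{\mathsf C}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\uc}{\underline{\chi}}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\Res}{Res}

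\begin{document}

\begin{center}
{\Large\textbf{Non-semisimple modular functors, cohomological field theories,\\ and topological recursion}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\textbf{Abstract}\end{center}

To the modular functor of a modular category $\cC$, not necessarily semisimple, we attach vector bundles over $\Mb_{g,n}$ and prove that their Chern characters are tautological. If at least one label is projective, the Chern characters are values of an explicit cohomological field theory with flat unit, which is semisimple only when $\cC$ is. Their intersection numbers with $\psi$-classes are nevertheless computed by the topological recursion, on a local spectral curve with one ramification point for each simple projective object. In degree zero we obtain a Verlinde formula in every genus. This removes the semisimplicity hypothesis from the theorems of Andersen, Borot and Orantin. The projective label is needed: a cohomological field theory describing all labelings exists if and only if $\cC$ is semisimple.

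\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection*{Background}

Marian, Oprea, Pandharipande, Pixton and Zvonkine \cite{MOPPZ} computed the Chern characters of the Verlinde bundles by recognizing them as a semisimple cohomological field theory (CohFT). Andersen, Borot and Orantin \cite{ABO} extended this to modular functors whose gluing axiom is a finite direct sum over labels. Using \cite{DOSS}, they also showed that the topological recursion of \cite{EO} computes the resulting intersection numbers. Later work treats strongly rational vertex operator algebras \cite{DGT}, Toledo invariants \cite{DM} and Hodge decompositions \cite{Go} of modular functors, and ordinary modules of admissible affine vertex algebras in genus zero \cite{AL}. In each case the labels form a semisimple category.

Logarithmic conformal field theories and small quantum groups lead to modular categories that are not semisimple. Lyubashenko showed that these still define modular functors \cite{Ly1,Ly2,KL}. The method of \cite{MOPPZ,ABO} then meets several obstacles. Gluing is a coend instead of a direct sum, and ranks are not additive in the labels. The fusion algebra is never semisimple \cite{GR}, so the Givental--Teleman classification does not apply. Moreover, the conformal blocks of a logarithmic vertex algebra can change dimension at nodal curves \cite{Zh}. To our knowledge, Chern characters over $\Mb_{g,n}$ have not been computed in this setting.

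\subsection*{Contribution of the article}

Let $\cC$ be any modular category over $\mathbb C$. For arbitrary objects $X_1,\dots,X_n$ we construct a bundle $\cZ_{g,n}(\vec X)$ over $\Mb_{g,n}$, and express its Chern character as a sum over stable graphs (Theorems~\ref{thbundle} and~\ref{thch}). The bundle is an extension in the manner of Deligne \cite{De}. The formula is a version of the residue formula for logarithmic connections \cite[Appendix B]{EV}; residues were used for the first Chern class of Verlinde bundles in \cite{Fa}.

Borrowing a term from non-semisimple TQFT \cite{DGGPR}, we call a labeling \emph{admissible} if at least one $X_j$ is projective. Our first main result, Theorem~\ref{thcohft}, identifies the Chern characters for all admissible labelings with the values of a CohFT with flat unit. Its state space is the direct sum of the Grothendieck groups of $\cC$ and of its projective objects. If $\cC$ is semisimple, every labeling with $n\geq1$ is admissible, and the CohFT of \cite{ABO} is a direct factor of ours.

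Our second main result is that the topological recursion still applies. The ramification points are indexed by the simple \emph{projective} objects only, and the other objects enter through $\omega_{0,2}$. Theorem~\ref{thTR} gives the curve in closed form for projective labels. Theorem~\ref{thTR2} covers all admissible labelings by deforming that curve. The algebraic input is the structure of the ideal spanned by projective classes, studied by Cohen--Westreich \cite{CW} and Gainutdinov--Runkel \cite{GR}, who obtained Verlinde-type formulas for fusion rules. From it we derive a Verlinde formula in every genus (Theorem~\ref{thverlinde}). A formula of similar shape, for unrolled quantum $\mathfrak{sl}_2$, appears in \cite{BCGP}.

One would like to drop admissibility as well. This is impossible for every non-semisimple $\cC$ (Theorem~\ref{thno}). For symplectic fermions, even the ranks attached to closed surfaces come from no CohFT (Proposition~\ref{propSF}).

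All classes are taken in cohomology with complex coefficients. We make no claim in the Chow ring, nor about sheaves of coinvariants of vertex algebras.

\section{Construction of vector bundles from a modular functor}

\subsection{Modular categories}

Throughout, $\cC$ is a finite ribbon category over $\mathbb C$ whose only transparent objects are the direct sums of the unit $\one$. Its twist is denoted $\theta$. The simple objects are $S_\lambda$, $\lambda\in\Lambda$, with $S_1=\one$ and $S_{\lambda^\dagger}=S_\lambda^*$. Their projective covers are $P_\lambda$. The tensor product is exact, projective objects are injective and form a tensor ideal, and $P_\lambda^*\cong P_{\lambda^\dagger}$ because $\cC$ is unimodular \cite{EGNO}. We put
\[
\St=\{i\in\Lambda\ :\ S_i\text{ is projective}\}.
\]

The category is the direct sum of its blocks $\beta$, and duality induces an involution $\beta\mapsto\beta^\dagger$. The algebra $\End(\mathrm{Id}_\cC)$ is a product of local algebras, one for each block, with units $1_\beta$. In particular $\theta$ has a single eigenvalue $\theta_\beta=\theta_{\beta^\dagger}$ on $\beta$.

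\subsection{The axioms for a modular functor}

We use the marked surfaces of \cite[\S2.1]{ABO}. These are closed oriented surfaces with marked points, tangent directions at these points, and a Lagrangian in $H_1$. Morphisms are pairs $(f,s)$ of a mapping class and an integer.

The modular functor of $\cC$ assigns to a marked surface $\Sigma$ with $n$ points a multilinear functor $\cV(\Sigma;-)$ from $\cC^n$ to finite-dimensional vector spaces. Morphisms act by natural isomorphisms. We take the linear dual of Lyubashenko's spaces, and use only the following properties. They are due to \cite{Ly1,Ly2,KL}; see \cite{SW,BW} for this form of the gluing law and \cite{DGGPR} for marked surfaces.

\begin{itemize}
\item[\textbf{MF1}] Disjoint unions are sent to tensor products. Let $\mathbb F=\int^{X}X^*\otimes X$. If $\Sigma$ is connected of genus $g$, then, naturally in the labels,
\[
\cV(\Sigma;\vec X)\cong\Hom(X_1\otimes\cdots\otimes X_n\otimes\mathbb F^{\otimes g},\one)^* .
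\]
\item[\textbf{MF2}] If $\Sigma$ is obtained by gluing $\Sigma'$ at two points, there is a natural isomorphism
\[
\cV(\Sigma;\vec X)\cong\int^{Q\ \mathrm{projective}}\cV(\Sigma';\vec X,Q,Q^*).
\]
It is associative, symmetric in the two points, and compatible with morphisms and disjoint unions.
\item[\textbf{MF3}] The Dehn twist around the $j$-th point acts by $\theta_{X_j}$. The morphism $(\mathrm{id},1)$ acts by a scalar independent of the surface and the labels.
\end{itemize}

Tensoring with a projective object splits every short exact sequence. Hence, if $\Sigma$ is connected and $X_1$ is projective, $\cV(\Sigma;\vec X)$ is exact in each of the other labels.

\subsection{Curve operators}

Let $\gamma$ be a simple closed curve with a chosen side, and let $z\in\End(\mathrm{Id}_\cC)$. Cut along $\gamma$, put $Q$ on the chosen side, and let $z_Q$ act in the coend of MF2. This defines an endomorphism $z_\gamma$ of $\cV(\Sigma;\vec X)$, natural in the labels. The choice of Lagrangian is irrelevant here, since changing it identifies the vector spaces up to a scalar.

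By MF2, a morphism $(f,s)$ conjugates $z_\gamma$ to $z_{f(\gamma)}$, and the operators of disjoint curves commute. Changing the side replaces $z_X$ by $(z_{X^*})^*$. By MF3, the Dehn twist along $\gamma$ acts by $\theta_\gamma$ on a marked surface obtained by gluing.

A stable graph $\Gamma$ of type $(g,n)$ determines a system of disjoint curves $\gamma_e$, up to a mapping class. Orient the edges, which selects a side of each $\gamma_e$. Given blocks $\vec\beta=(\beta_e)_e$, define
\[
D_{\Gamma,\vec\beta}(\vec X)=\operatorname{rank}\prod_e(1_{\beta_e})_{\gamma_e}.
\]

\subsection{Vector bundles over the moduli space}

Assume $2g-2+n>0$. Let $\mathbb E$ be the Hodge bundle and $\lambda_{\mathbb E}=c_1(\mathbb E)$. Put $\mathcal N_0=(\det\mathbb E)^{-1}$, and let $\mathcal N_j$ be the tangent line at the $j$-th point. Let $\mathcal T\to\Mb_{g,n}$ be the product of the frame bundles of $\mathcal N_0,\dots,\mathcal N_n$, and $\mathcal T^\circ$ its restriction to $\mathcal M_{g,n}$.

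We recall the standard dictionary between marked surfaces and moduli spaces; see \cite[Ch.~5--6]{BK}, \cite{AU} and \cite[\S2]{ABO}. It does not involve $\cC$. There is a homomorphism from $\pi_1(\mathcal T^\circ)$ to the automorphism group of a marked surface, with the following properties.
\begin{itemize}
\item The loop in the fibre of $\mathcal N_0$ goes to a fixed power of $(\mathrm{id},1)$.
\item The loop in the fibre of $\mathcal N_j$ goes to a Dehn twist around the $j$-th point.
\item Take a polydisc chart around a nodal curve, with smoothing parameters $q_e$ and vanishing cycles $\gamma_e$. Trivialize $\mathcal T$ over the whole chart, and use a Lagrangian obtained by gluing. Then the loop around $q_e=0$ goes to the Dehn twist along $\gamma_e$, with the same handedness as above and with $s=0$.
\end{itemize}
The last point holds because the section of $(\det\mathbb E)^2$ defined by such a Lagrangian extends over the chart without zeros.

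Thus $\cV(\Sigma;\vec X)$ defines a local system $\mathbb V$ on $\mathcal T^\circ$. Write $\mathbf e(x)=e^{2\mathrm i\pi x}$. We orient Dehn twists so that the three kinds of loops have monodromy
\[
\mathbf e(-c/2),\qquad\theta_{X_j}^{-1},\qquad\theta_{\gamma_e}^{-1}.
\]
This defines $c$ modulo $2$. To compare our formulas with \cite{ABO}, replace $c$ by $-c$.

Fix a value of $c$. Fix also numbers $r_\beta=r_{\beta^\dagger}$ with $\mathbf e(r_\beta)=\theta_\beta$, taking $r_\beta=0$ on the block of $\one$. Let $L\in\End(\mathrm{Id}_\cC)$ be the unique element with $\mathbf e(L)=\theta$ and with eigenvalue $r_\beta$ on $\beta$. It may have a nilpotent part. The operator $L_\gamma$ does not depend on the side of $\gamma$.

\begin{theorem}\label{thbundle}
For any objects $X_1,\dots,X_n$, these data define a holomorphic orbifold vector bundle $\cZ_{g,n}(\vec X)$ over $\Mb_{g,n}$, of rank $\dim\cV(\Sigma;\vec X)$.
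\end{theorem}

\begin{proof}
Let $\nabla$ be the flat connection on $\mathcal O\otimes\mathbb V$. Put $L_0=c/2$ and $L_j=L_{X_j}$. By naturality these are flat endomorphisms, commuting with one another and with all curve operators. Let $\xi_j$ generate the $j$-th $\mathbb C^*$-action on $\mathcal T$. Over an open subset of $\mathcal M_{g,n}$, a section of $\cZ_{g,n}(\vec X)$ is by definition a section $s$ of $\mathcal O\otimes\mathbb V$ over its preimage such that $\nabla_{\xi_j}s=L_js$ for $0\le j\le n$.

Take a chart as above, with fibre coordinates $w_j$. Let $v$ run through a basis of multivalued flat sections. The sections
\begin{equation}\label{frame}
\prod_{j=0}^nw_j^{L_j}\prod_eq_e^{L_{\gamma_e}}\,v
\end{equation}
are single-valued and form a frame away from the boundary. We declare them to be a frame of the extension.

Multiplying a $w_j$ or a $q_e$ by a unit changes \eqref{frame} by an invertible holomorphic matrix. So does omitting the factor of a $q_e$ on a smaller chart where it does not vanish. An automorphism of the nodal curve permutes the $q_e$ up to units, and permutes the $L_{\gamma_e}$ in the same way. The local extensions therefore glue.
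\end{proof}

\subsection{The Chern character}

For $t\in\mathbb C$ put $\Ch_t=\sum_kt^k\mathrm{ch}_k$ and
\[
h_\beta=t\,(r_\beta-c/24).
\]
We write $h_\lambda$ for the value on the block of $S_\lambda$, so that $h_1=-tc/24$. Let $\pi_\Gamma:\Mb_\Gamma\to\Mb_{g,n}$ be the gluing map of a stable graph. Since $\cZ_{g,n}$ is additive under direct sums of labels, it is enough to treat labels that each lie in one block.

\begin{theorem}\label{thch}
Let $X_j$ be any object of a block $\alpha_j$, for $1\le j\le n$. Then
\begin{equation}\label{chformula}
\Ch_t\,\cZ_{g,n}(\vec X)=e^{tc\kappa_1/24}\prod_{j=1}^ne^{h_{\alpha_j}\psi_j}\sum_{\Gamma,\vec\beta}\frac{D_{\Gamma,\vec\beta}(\vec X)}{|\Aut\Gamma|}\,(\pi_\Gamma)_*\prod_e\frac{1-e^{h_{\beta_e}(\psi_e'+\psi_e'')}}{\psi'_e+\psi''_e}.
\end{equation}
In particular the Chern character is tautological. This includes the case $n=0$.
\end{theorem}

\begin{proof}
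By the collar lemma there is $\varepsilon>0$ such that simple closed geodesics of length $<\varepsilon$ on a complete hyperbolic surface are pairwise disjoint. Call \emph{short curves} of a stable curve its nodes and its geodesics of this kind.

Let $W_k$ be the orbifold of stable curves with a chosen set of $k$ short curves. The map $W_k\to\Mb_{g,n}$ is a local isomorphism. The locus $D_k\subset W_k$ where all chosen curves are nodes is compact and smooth. It is the disjoint union of the quotients $[\Mb_\Gamma/\Aut\Gamma]$ over the graphs with $k$ edges.

Choose a Hermitian metric on $\mathcal O_{W_1}(D_1)$ such that $\varphi=\log\|1\|^2$ has compact support. The form $\nu=\frac{\mathrm i}{2\pi}\bar\partial\partial\varphi$ extends smoothly across $D_1$. It has compact support and is Poincar\'e dual to $D_1$. Write $\varphi_\gamma,\nu_\gamma$ for the values on the sheet of $W_1$ given by a short curve $\gamma$. Choose also metrics on the $\mathcal N_j$, and let $a_j=\partial\log\|\cdot\|^2$ be the resulting $1$-forms on $\mathcal T$. Set
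\[
\nabla'=\nabla-\sum_{j=0}^nL_j\,a_j-\sum_{\gamma\ \mathrm{short}}L_\gamma\,\partial\varphi_\gamma .
\]
In the frame \eqref{frame} we have $\nabla=\dd+\sum_jL_j\,\dd w_j/w_j+\sum_eL_{\gamma_e}\,\dd q_e/q_e$. These logarithmic terms cancel in $\nabla'$. Since $\varphi$ has compact support, $\nabla'$ is a smooth connection on $\cZ_{g,n}(\vec X)$.

Short curves are disjoint, so all the flat endomorphisms occurring at a given point commute. The curvature $F$ of $\nabla'$ therefore satisfies
\[
\frac{\mathrm i}{2\pi}F=\frac c2\,\lambda_{\mathbb E}+\sum_{j=1}^nL_j\,\psi_j-\sum_\gamma L_\gamma\,\nu_\gamma ,
\]
where $\lambda_{\mathbb E}$ and $\psi_j$ stand for the Chern forms of the chosen metrics. The form $\sum_\gamma\nu_\gamma$ represents the boundary class $\delta$. Put $\hat h=t(L-c/24)$. Mumford's relation $12\lambda_{\mathbb E}=\kappa_1-\sum_j\psi_j+\delta$ gives
\[
\Ch_t\,\cZ_{g,n}(\vec X)=e^{tc\kappa_1/24}\,\Big[\Tr\ \prod_je^{\hat h_{X_j}\psi_j}\prod_\gamma\Big(1+\nu_\gamma\,\frac{e^{-\hat h_\gamma\nu_\gamma}-1}{\nu_\gamma}\Big)\Big].
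\]

Expand the last product. The terms involving $k$ curves are the pushforward from $W_k$ of $\prod_\gamma\nu_\gamma$ times a closed form. The form $\prod_\gamma\nu_\gamma$ has compact support and is dual to $D_k$. On $\Mb_\Gamma$, the form $\nu_{\gamma_e}$ represents the first Chern class $-\psi_e'-\psi_e''$ of the normal line. Finally, the trace of a polynomial in commuting operators depends only on their joint eigenvalues. These are the $h_{\alpha_j}$ and $h_{\beta_e}$, with multiplicities $D_{\Gamma,\vec\beta}(\vec X)$. This proves \eqref{chformula}.
\end{proof}

\section{Cohomological field theories}

\subsection{Generalities}\label{secgen}

CohFTs have a finite-dimensional state space, and are defined as in \cite[\S3.1]{ABO} or \cite{PPZ}. Let $\cA$ be a commutative Frobenius algebra with unit $1$, counit $\epsilon$ and pairing $\eta(a,a')=\epsilon(aa')$. Let $\eta^{-1}\in\cA\otimes\cA$ be the inverse bivector, and $\mathsf w\in\cA$ its image under multiplication. The associated CohFT of degree zero is
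\[
\varpi_{g,n}(a_1,\dots,a_n)=\epsilon(a_1\cdots a_n\,\mathsf w^g).
\]

Suppose $R(u)\in\mathrm{id}+u\End(\cA)[[u]]$ satisfies $R(u)R^\dagger(-u)=\mathrm{id}$, and put $T(u)=u(1-R(u)1)$. The translation $\hat T$ inserts $T(\psi)$ at $l$ extra points, pushes forward, and sums over $l$ with weight $1/l!$. The action $\hat R$ is the sum over stable graphs with $R(\psi)$ on the legs and
\[
\frac{\eta^{-1}-(R(\psi')\otimes R(\psi''))\eta^{-1}}{\psi'+\psi''}
\]
on the edges. Then $\hat R\hat T\varpi$ is a CohFT with flat unit \cite[\S2]{PPZ}. This does not require $\cA$ to be semisimple.

\subsection{The Frobenius algebra of a modular category}

Let $K$ be the complexified Grothendieck ring of $\cC$. It is commutative, with basis $e_\lambda=[S_\lambda]$. Let $\Kp$ be the complexified Grothendieck group of projective objects, with basis $p_\lambda=[P_\lambda]$. It is a $K$-module, and the Cartan map $\sC:\Kp\to K$ is $K$-linear. We have $\sC(p)q=\sC(q)p$, because both sides represent the tensor product. The image
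\[
H=\sC(\Kp)
\]
is an ideal of $K$. The pairing $\langle[P],[X]\rangle=\dim\Hom(P\otimes X,\one)$ between $\Kp$ and $K$ satisfies
\[
\langle p_\lambda,e_\mu\rangle=\delta_{\lambda^\dagger\mu},\qquad\langle xp,y\rangle=\langle p,xy\rangle .
\]

Define
\[
\cA=K\oplus\Kp,\qquad\rho:\cA\to K,\quad\rho(x+p)=x+\sC p .
\]
We make $K$ a subalgebra of $\cA$, and set $aq=qa=\rho(a)q$ for $a\in\cA$ and $q\in\Kp$. This product is well defined and commutative. The map $\rho$ is multiplicative, and associativity follows.

Take the counit $\epsilon(x+p)=\langle p,1\rangle$. Then $\eta(K,K)=0$ and $\eta(p,a)=\langle p,\rho(a)\rangle$. So $\eta$ is non-degenerate and $\cA$ is a Frobenius algebra. Pairing the first factor with an arbitrary $p\in\Kp$ shows that
\begin{equation}\label{copair}
(\rho\otimes\mathrm{id})\,\eta^{-1}=\sum_\lambda e_\lambda\otimes p_{\lambda^\dagger},\qquad\text{hence}\qquad\Theta:=(\rho\otimes\rho)\,\eta^{-1}=\sum_\lambda e_\lambda\otimes\sC p_{\lambda^\dagger}.
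\end{equation}
Since $\Theta$ is symmetric, it lies in $H\otimes H$. In particular $\rho(\mathsf w)$ lies in the square $H^2$ of the ideal $H$.

Let $\Pi_\beta$ be the projector of $\cA$ onto the span of the $e_\lambda$ and $p_\lambda$ belonging to the block $\beta$. It commutes with $\rho$, and its adjoint is $\Pi_{\beta^\dagger}$. Let $\mathcal D\subset\End(\cA)$ be the algebra generated by the $\Pi_\beta$ and the multiplications by elements of $K$. It is stable under adjoints. Its elements commute with $\rho$ and preserve $K$, $\Kp$ and $H$.

\subsection{Factorization of the ranks}

Consider a connected graph with genera at the vertices, vectors $a_j\in\cA$ on the legs, and operators $\phi_e\in\mathcal D$ on the oriented edges. Its \emph{contraction} is the number obtained by placing $\varpi$ at each vertex and $(\phi_e\otimes\mathrm{id})\eta^{-1}$ on each edge.

\begin{lemma}\label{lemroot}
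Suppose $a_1\in\Kp$. Choose a spanning tree, rooted at the vertex of the first leg. The contraction is unchanged by making all of the following replacements:
\begin{itemize}
\item $a_j$ by $\rho(a_j)$, for $j\ge2$;
\item $\eta^{-1}$ by $\sum_\lambda e_\lambda\otimes p_{\lambda^\dagger}$ on the edges of the tree, with $e_\lambda$ on the side of the root;
\item $\eta^{-1}$ by $\Theta$ on the other edges.
\end{itemize}
\end{lemma}

\begin{proof}
If one argument of $\varpi$ lies in $\Kp$, the others matter only through $\rho$. Apply this at the root. By \eqref{copair}, each tree edge leaving the root then supplies an element of $\Kp$ to the next vertex. Continue away from the root.
\end{proof}

We represent a projective label by its class in $\Kp$, and any other label by its class in $K$.

\begin{proposition}\label{proprank}
If $\vec X$ is admissible, $D_{\Gamma,\vec\beta}(\vec X)$ is the contraction of $\Gamma$ with $a_j=[X_j]$ and $\phi_e=\Pi_{\beta_e}$.
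\end{proposition}

\begin{proof}
Say $X_1$ is projective. We use induction on $\#\{\text{edges}\}+2\sum_vg(v)$.

Suppose first that $\Gamma$ has no edge. If $g=0$, both sides equal $\langle[X_1],[X_2]\cdots[X_n]\rangle$ by MF1. If $g>0$, both sides are the sum over blocks of the corresponding quantities for the graph with one vertex of genus $g-1$ and one loop. The induction hypothesis applies to that graph.

Now let $e$ be an edge. Reversing its orientation replaces $\beta_e$ by $\beta_e^\dagger$ on both sides of the statement. So we may assume that its first half lies in the component of $\Gamma\setminus e$ containing the first leg. Let $\Sigma'$ be the surface cut along $\gamma_e$. Let $F(Y,Y')$ be the summand of $\cV(\Sigma';\vec X,Y,Y')$ selected by the projectors of the other edges. By MF2,
\[
D_{\Gamma,\vec\beta}(\vec X)=\dim\int^{Q\in\beta_e\ \mathrm{projective}}F(Q,Q^*).
\]

We claim that $F$ is a finite direct sum of functors $\Hom(P_\mu,Y)\otimes G(Y')$. If $e$ is separating, $F$ is the tensor product of an exact functor of $Y$ and a functor of $Y'$. An exact functor on $\cC$ is a sum of functors $\Hom(P_\mu,-)$. If $e$ is not separating, $F$ is exact in both variables. It then extends to an exact functor on $\cC\boxtimes\cC$, so it is a sum of functors $\Hom(P_\mu,-)\otimes\Hom(P_{\mu'},-)$; see \cite[\S\S1.8, 1.11]{EGNO}. This proves the claim.

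By the Yoneda lemma, the coend of such a summand is $G(P_\mu^*)$ if $P_\mu\in\beta_e$, and is $0$ otherwise. Since $\dim\Hom(P_\mu,S_\lambda)=\delta_{\mu\lambda}$, we obtain
\[
D_{\Gamma,\vec\beta}(\vec X)=\sum_{S_\lambda\in\beta_e}\dim F(S_\lambda,P_{\lambda^\dagger}).
\]
On the right, every component of $\Sigma'$ has a projective label, so the induction hypothesis applies. The result is the contraction of $\Gamma$ with $(\Pi_{\beta_e}\rho\otimes\mathrm{id})\eta^{-1}$ on $e$. By Lemma~\ref{lemroot}, applied to the component of $\Gamma\setminus e$ containing the first leg, $\rho$ may be omitted.
\end{proof}

\subsection{The CohFT of a modular category}

Let $h=\sum_\beta h_\beta\Pi_\beta\in\mathcal D$. It is self-adjoint because $r_\beta=r_{\beta^\dagger}$. Put
\begin{equation}\label{RT}
R(u)=e^{uh},\qquad T(u)=u(1-e^{h_1u})\,1,\qquad\frac{1-e^{(u+v)h}}{u+v}=\sum_{a,b\ge0}B_{ab}\,u^av^b .
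\end{equation}
Explicitly, $B_{ab}=-h^{a+b+1}/\big((a+b+1)\,a!\,b!\big)$.

\begin{theorem}\label{thcohft}
The classes $\Omega=\hat R\hat T\varpi$ form a CohFT with flat unit on $\cA$. For every admissible labeling,
\[
\boxed{\ \Ch_t\,\cZ_{g,n}(X_1,\dots,X_n)=\Omega_{g,n}([X_1],\dots,[X_n]).\ }
\]
This CohFT is semisimple if and only if $\cC$ is semisimple.
\end{theorem}

\begin{proof}
The first statement follows from \S\ref{secgen}. The standard formula for pushforwards of $\psi$-classes gives $\hat T\varpi=e^{-h_1\kappa_1}\varpi=e^{tc\kappa_1/24}\varpi$. The class $\kappa_1$ restricts to the sum of the classes $\kappa_1$ of the vertices. The edge term of $\hat R$ is
\[
\sum_\beta\frac{1-e^{h_\beta(\psi'+\psi'')}}{\psi'+\psi''}\,(\Pi_\beta\otimes\mathrm{id})\eta^{-1}.
\]
By Proposition~\ref{proprank}, the graph sum defining $\Omega_{g,n}([X_1],\dots,[X_n])$ is therefore \eqref{chformula}.

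If $\cA$ is semisimple, so is its quotient $K$. This forces $\cC$ to be semisimple \cite{GR}. Conversely, if $\cC$ is semisimple, then $\sC$ is an isomorphism and $\cA=\Kp\times\ker\rho$ is a product of two copies of the semisimple algebra $K$.
\end{proof}

In the semisimple case the factor $\Kp$ is stable under $h$, and it carries the CohFT of \cite{ABO}.

\section{Topological recursion}

\subsection{Local spectral curves and graph sums}

Let $y(u)=\sum_dy_du^d$ have coefficients in a commutative $\mathbb C$-algebra, with $y_0$ and $y_1$ nilpotent. We write
\[
\lla\tau_{a_1}\cdots\tau_{a_k}\rra_g^y=\sum_{l\ge0}\frac1{l!}\int_{\Mb_{g,k+l}}\prod_{j=1}^k\psi_j^{a_j}\prod_{j=k+1}^{k+l}y(\psi_j),
\]
omitting unstable terms. For dimension reasons the sum is finite, and it vanishes when some $a_j$ is large.

Consider finitely many formal discs $U_i$, with coordinate $\zeta$, origin $o_i$ and $x=\zeta^2/2$. Write $\bar z$ for the image of $z$ under $\zeta\mapsto-\zeta$. Take initial data on $U_i$ and $U_i\times U_j$ of the form
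\begin{equation}\label{data}
\begin{aligned}
\omega_{0,1}&=\Delta_i^{-1/2}\Big(-\zeta^2+\sum_{d\ge1}\frac{y^i_d\,\zeta^{2d}}{(2d-1)!!}\Big)\dd\zeta,\\
\omega_{0,2}&=\Big(\frac{\delta_{ij}}{(\zeta_1-\zeta_2)^2}+\sum_{a,b\ge0}\frac{E^{ij}_{ab}\,\zeta_1^{2a}\zeta_2^{2b}}{(2a-1)!!\,(2b-1)!!}+\cdots\Big)\dd\zeta_1\dd\zeta_2 .
\end{aligned}
\end{equation}
Here $\omega_{0,2}$ is symmetric, and the dots stand for arbitrary regular terms that are odd in $\zeta_1$ or $\zeta_2$. The topological recursion \cite{EO} defines, for $2g-2+n>0$,
\[
\omega_{g,n}(z_1,J)=\sum_i\Res_{z\to o_i}\frac{\frac12\int_{\bar z}^z\omega_{0,2}(\cdot,z_1)}{\omega_{0,1}(z)-\omega_{0,1}(\bar z)}\Big(\omega_{g-1,n+1}(z,\bar z,J)+{\sum}'\,\omega_{g',1+|J'|}(z,J')\,\omega_{g'',1+|J''|}(\bar z,J'')\Big).
\]
The primed sum runs over $g'+g''=g$ and $J'\sqcup J''=J$, and excludes the terms containing $\omega_{0,1}$.

Given series $f_j^i(u)=\sum_af^i_{j,a}u^a$ for $1\le j\le n$, we pair them with $\omega_{g,n}$ by
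\[
\omega_{g,n}[f_1,\dots,f_n]=\sum_{i_1,\dots,i_n}\Res_{z_1\to o_{i_1}}\cdots\Res_{z_n\to o_{i_n}}\omega_{g,n}(z_1,\dots,z_n)\prod_{j=1}^n\sum_a\frac{f^{i_j}_{j,a}\,\zeta_j^{2a+1}}{(2a+1)!!}.
\]

\begin{theorem}[\cite{Ey,DOSS}]\label{thgraph}
For any data \eqref{data}, with $y^i(u)=\sum_{d\ge1}y_d^iu^d$,
\[
\omega_{g,n}[f_1,\dots,f_n]=\sum_{\Gamma}\frac1{|\Aut\Gamma|}\sum_{i,a}\prod_v\Delta_{i(v)}^{g(v)-1+n(v)/2}\,\lla{\textstyle\prod_{k\ \mathrm{at}\ v}}\,\tau_{a(k)}\rra_{g(v)}^{y^{i(v)}}\prod_{e=\{k,k'\}}E^{i(k)i(k')}_{a(k)a(k')}\prod_{j=1}^nf^{i(j)}_{j,a(j)} .
\]
The sum runs over stable graphs of type $(g,n)$. Each vertex $v$ carries a disc $i(v)$, inherited by its half-edges and legs $k$, and each of these carries an integer $a(k)\ge0$.
\end{theorem}

This theorem does not require $E$ to come from an $R$-matrix. By the dilaton equation it is a polynomial identity in the coefficients and the $(1-y_1^i)^{-1}$. So it holds over any commutative $\mathbb C$-algebra in which the $y^i_1$ are nilpotent.

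\subsection{Verlinde formula}

We need two facts, for which we refer to \cite{GR} and the references there.

First, let $\sigma(X)_Y$ be the partial trace over $X$ of the double braiding of $Y\otimes X$. This defines an injective algebra homomorphism $\sigma:K\to\End(\mathrm{Id}_\cC)$; injectivity rests on \cite{Sh}. The scalars
\[
\chi_\mu(x)=\sigma(x)_{S_\mu}
\]
are therefore characters of $K$. We extend them to $\cA$ through $\rho$.

Second, the projective objects carry a modified trace $\mathsf t_Q:\End(Q)\to\mathbb C$. It is cyclic, it is compatible with partial traces, and the form $(f,f')\mapsto\mathsf t_Q(ff')$ is non-degenerate.

The next lemma is close to results of \cite{CW,GR}. We prove it in the form we need.

\begin{lemma}\label{lemH}
The ideal $H^2$ has a basis of idempotents $(\varepsilon_i)_{i\in\St}$ such that $\chi_j(\varepsilon_i)=\delta_{ij}$ for $j\in\St$, and $x\varepsilon_i=\chi_i(x)\varepsilon_i$ for $x\in K$. The numbers
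\[
\Delta_i=\sum_{\lambda\in\Lambda}\chi_i(e_\lambda)\,\chi_i(p_{\lambda^\dagger})
\]
are non-zero. For $i,j\in\St$ and $p\in\Kp$,
\[
(\chi_i\otimes\chi_j)\Theta=\delta_{ij}\Delta_i,\qquad\langle p,\varepsilon_i\rangle=\chi_i(p)/\Delta_i .
\]
\end{lemma}

\begin{proof}
Let $P,Q$ be projective, $f\in\End(Q)$, and let $\mathsf c$ be the double braiding of $P\otimes Q$. Cyclicity and the partial trace property give
\[
\mathsf t_Q(\sigma(P)_Q\,f)=\mathsf t_P\big(\mathrm{ptr}_Q(\mathsf c\circ(\mathrm{id}\otimes f))\big).
\]
For $f=\mathrm{id}$ this reads $\mathsf t_Q(\sigma(P)_Q)=\mathsf t_P(\sigma(Q)_P)$. The partial trace on the right is additive along $f$-stable filtrations of $Q$ \cite[Lemma 2.1]{GR}. Filtering by the kernels of the powers of $f$, we get
\begin{equation}\label{nil}
\mathsf t_Q(\sigma(x)_Q\,f)=0\qquad\text{for }x\in H\text{ and }f\text{ nilpotent}.
\end{equation}

Let $\mu\notin\St$. The map $\sigma(P)_{S_\mu}$ factors through a projective object, so it vanishes. For $x'\in H$, the element $\sigma(x')_{P_\mu}$ thus lies in the radical of the local algebra $\End(P_\mu)$. By \eqref{nil} and non-degeneracy, $\sigma(xx')_{P_\mu}=0$ for all $x,x'\in H$. An endomorphism of $\mathrm{Id}_\cC$ is determined by its values on the $P_\mu$, and $\sigma$ is injective. Hence $(\chi_i)_{i\in\St}:H^2\to\mathbb C^{\St}$ is injective.

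Next suppose $\sum_{i\in\St}a_i\chi_i=0$ on $H$. Put $x=\sum_ia_ie_i/\mathsf t_{S_i}(\mathrm{id})$, an element of $H$. By the symmetry above,
\[
\mathsf t_{P_\mu}(\sigma(x)_{P_\mu})=\sum_ia_i\chi_i(p_\mu)=0\qquad\text{for all }\mu .
\]
Together with \eqref{nil} this gives $\sigma(x)=0$, so all $a_i$ vanish. Thus the multiplicative map $H\to\mathbb C^{\St}$ is onto, and so is its restriction to $H^2$. Therefore $H^2\cong\mathbb C^\St$, which provides the $\varepsilon_i$.

Write $\varepsilon_i=\sC q_i$ and $m_i=\langle q_i,\varepsilon_i\rangle$. Then
\[
\langle p,\varepsilon_i\rangle=\langle\sC(q_i)p,\varepsilon_i\rangle=\langle q_i,\sC(p)\varepsilon_i\rangle=m_i\chi_i(p).
\]
It follows that $\varepsilon_i=m_i\sum_\lambda\chi_i(p_{\lambda^\dagger})e_\lambda$. Applying $\chi_j$ gives $\delta_{ij}=m_i(\chi_j\otimes\chi_i)\Theta$. In particular $m_i\Delta_i=1$.
\end{proof}

Note that $\St$ is not empty, since $[P\otimes P]\neq0$ lies in $H^2$. We also have $\chi_i(\mathsf w)=\Delta_i$. Now let $p\in\Kp$, $x\in K$ and $x_2,\dots,x_k\in H$, with $2g-2+k>0$. Then $x\,x_2\cdots x_k\,\rho(\mathsf w)^g$ lies in $H^2$, and Lemma~\ref{lemH} gives
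\begin{equation}\label{vertex}
\epsilon(p\,x\,x_2\cdots x_k\,\mathsf w^g)=\sum_{i\in\St}\Delta_i^{g-1}\chi_i(p)\,\chi_i(x)\,\chi_i(x_2)\cdots\chi_i(x_k).
\end{equation}
Combining this with Proposition~\ref{proprank} proves the following.

\begin{theorem}\label{thverlinde}
Suppose that $k\ge1$ of the labels are projective, and that $2g-2+k>0$. The other labels are arbitrary. Then
\[
\operatorname{rank}\cZ_{g,n}(\vec X)=\sum_{i\in\St}\Delta_i^{g-1}\prod_{j=1}^n\chi_i(X_j).
\]
\end{theorem}

The same reduction to $\St$ holds for stable graphs. Fix square roots of the $\Delta_i$ and put $\uc_i=\Delta_i^{-1/2}\chi_i$.

\begin{lemma}\label{lemloc}
Let $\Gamma$ be a stable graph with $n\ge1$ legs, all carrying vectors $a_j\in\Kp$, and with operators $\phi_e\in\mathcal D$ on its edges. Insert an additional factor $x_v\in K$ at each vertex. The contraction equals
\[
\sum_{i:\{\mathrm{vertices}\}\to\St}\ \prod_v\Delta_{i(v)}^{g(v)-1+n(v)/2}\chi_{i(v)}(x_v)\prod_{e=(k,k')}(\uc_{i(k)}\phi_e\otimes\uc_{i(k')})\Theta\ \prod_{j=1}^n\uc_{i(j)}(a_j).
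\]
\end{lemma}

\begin{proof}
Make the replacements of Lemma~\ref{lemroot}. Consider a vertex with no child in the spanning tree. One of its half-edges or legs carries an element of $\Kp$. All the others carry elements of $H$, since $\Theta\in H\otimes H$. By stability, \eqref{vertex} applies to this vertex.

The right side of \eqref{vertex} depends on $p$ only through $\sC p$. So, on the edge towards the root, we may replace $\sum_\lambda e_\lambda\otimes p_{\lambda^\dagger}$ by $\Theta$. That edge now supplies an element of $H$ to the parent vertex. Repeating the argument until the root is reached, we evaluate every vertex by \eqref{vertex}.
\end{proof}

\subsection{The local spectral curve for projective labels}

For $\lambda\in\Lambda$ define the even function
\[
\mathcal B_\lambda(s)=-\frac{\dd}{\dd s}\,\frac{\cosh(\sqrt{2h_\lambda}\,s)}s=\frac1{s^2}-\sum_{k\ge0}\frac{(2h_\lambda)^{k+1}s^{2k}}{(2k+2)\,(2k)!}.
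\]

\begin{theorem}\label{thTR}
Consider the local spectral curve $\bigsqcup_{i\in\St}U_i$, with initial data on $U_i$ and $U_i\times U_j$ given by
\begin{equation}\label{curve}
\omega_{0,1}=-\Delta_i^{-1/2}\,\frac{\sin(\sqrt{tc/12}\,\zeta)}{\sqrt{tc/12}}\,\zeta\,\dd\zeta,\qquad\omega_{0,2}=\sum_{\lambda\in\Lambda}\uc_i(e_\lambda)\,\uc_j(p_{\lambda^\dagger})\,\mathcal B_\lambda(\zeta_1-\zeta_2)\,\dd\zeta_1\dd\zeta_2 .
\end{equation}
Let $n\ge1$, $2g-2+n>0$, $\mu_j\in\Lambda$ and $d_j\ge0$. Put $f_j^i(u)=\uc_i(p_{\mu_j})\,u^{d_j}e^{h_{\mu_j}u}$. Then
\[
\boxed{\ \int_{\Mb_{g,n}}\Ch_t\,\cZ_{g,n}(P_{\mu_1},\dots,P_{\mu_n})\prod_{j=1}^n\psi_j^{d_j}=\omega_{g,n}[f_1,\dots,f_n].\ }
\]
\end{theorem}

\begin{proof}
Integrate the graph sum of Theorem~\ref{thcohft}. Since $T(u)=O(u^2)$, the $\psi$-classes at a vertex commute with the pushforwards in $\hat T$. Each vertex therefore contributes a bracket $\lla\cdots\rra^T$. By Lemma~\ref{lemloc} we obtain the graph sum of Theorem~\ref{thgraph}, with the stated $f_j$ and with
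\[
y^i(u)=u(1-e^{h_1u}),\qquad E^{ij}_{ab}=-\sum_\lambda\uc_i(e_\lambda)\,\uc_j(p_{\lambda^\dagger})\,\frac{h_\lambda^{a+b+1}}{(a+b+1)\,a!\,b!}.
\]

It remains to compare \eqref{data} with \eqref{curve}. Since $d!\,(2d+1)!!=2^{-d}(2d+1)!$, the $1$-form in \eqref{data} is
\[
-\Delta_i^{-1/2}\sum_{d\ge0}\frac{(2h_1)^d\,\zeta^{2d+2}}{(2d+1)!}\,\dd\zeta .
\]
This is the $1$-form in \eqref{curve}, because $2h_1=-tc/12$. The bidifferential in \eqref{curve} is symmetric because $\Theta$ is symmetric and $h_\lambda=h_{\lambda^\dagger}$. Its double pole has coefficient $\delta_{ij}$ by Lemma~\ref{lemH}. Finally, the coefficient of $\zeta_1^{2a}\zeta_2^{2b}$ in the regular part of $\mathcal B_\lambda(\zeta_1-\zeta_2)$ is
\[
-\frac{2^{a+b}\,h_\lambda^{a+b+1}}{(a+b+1)\,(2a)!\,(2b)!}=-\frac{h_\lambda^{a+b+1}}{(a+b+1)\,a!\,b!}\cdot\frac1{(2a-1)!!\,(2b-1)!!},
\]
as required.
\end{proof}

If $\cC$ is semisimple, then $\St=\Lambda$ and \eqref{curve} is the curve of \cite{ABO}, up to terms that do not affect the recursion.

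\subsection{Arbitrary admissible labels}

We now take projective objects $Q_1,\dots,Q_n$ with $n\geq1$, and arbitrary objects $X_1,\dots,X_m$. We attach exponents $d_j\ge0$ to the former and $k_l\ge0$ to the latter. We work over the ring $\mathcal R=\mathbb C[s_1,\dots,s_m]/(s_1^2,\dots,s_m^2)$, with maximal ideal $\mathfrak m$, and consider
\[
\mathcal G_{g,n}=\sum_{I\subseteq\{1,\dots,m\}}\ \prod_{l\in I}s_l\int_{\Mb_{g,n+|I|}}\Ch_t\,\cZ_{g,n+|I|}\big(\vec Q,(X_l)_{l\in I}\big)\prod_{j=1}^n\psi_j^{d_j}\prod_{l\in I}\psi_{(l)}^{k_l}.
\]
Here $\psi_{(l)}$ belongs to the point labeled by $X_l$, and unstable terms are omitted. Every intersection number of an admissible bundle with $\psi$-classes is a coefficient of such a sum.

The extra labels deform the spectral curve. We define the deformation in three steps.

\medskip\noindent\emph{Trees.} Put $\mathbf x(u)=\sum_ls_l\,\rho([X_l])\,u^{k_l}$. Let $\mathbf y\in(K\otimes\mathcal R)[[u]]$ be the solution of
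\begin{equation}\label{tree}
\mathbf y(u)=T(u)+e^{uh}\mathbf x(u)+\sum_{a,b}u^aB_{ab}\,\lla\tau_b\rra_0^{\mathbf y},\qquad\mathbf y\equiv T\ \bmod\mathfrak m .
\end{equation}
By the dimension constraint, every term of $\lla\tau_b\rra_0^{\mathbf y}$ contains two factors $\mathbf y_0\in K\otimes\mathfrak m$. So the solution is unique, and iteration reaches it in finitely many steps.

\medskip\noindent\emph{Chains.} Let $M_{ab}\in\mathcal D\otimes\mathfrak m$ be multiplication by $\lla\tau_a\tau_b\rra_0^{\mathbf y}$. Only finitely many $M_{ab}$ are non-zero. Regard $B$ and $M$ as matrices indexed by $a,b\ge0$, and regard series in $u$ as column vectors. Put
\[
\mathsf E=(1-BM)^{-1}B,\qquad F_j=u^{d_j}e^{uh}[Q_j],\qquad\tilde F_j=(1-BM)^{-1}F_j .
\]
The geometric series terminate because $\mathfrak m$ is nilpotent.

\medskip\noindent\emph{Shift.} For $i\in\St$, let $w_i\in\mathfrak m$ be the unique solution of $w=\sum_d\chi_i(\mathbf y_d)\,w^d/d!$. For $w\in\mathfrak m$, let $\mathsf S_wf$ be the part of $e^{w/u}f(u)$ with non-negative powers of $u$. Define
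\begin{equation}\label{deformed}
\begin{gathered}
y^i=\mathsf S_{w_i}\chi_i(\mathbf y)-w_i,\qquad f_j^i=\mathsf S_{w_i}\uc_i(\tilde F_j),\\
\sum_{a,b}E^{ij}_{ab}u^av^b=(\mathsf S_{w_i}\otimes\mathsf S_{w_j})\sum_{a,b}u^av^b\,(\uc_i\mathsf E_{ab}\otimes\uc_j)\Theta .
\end{gathered}
\end{equation}
Then $y_0^i=0$ and $y_1^i\in\mathfrak m$. Also $E^{ij}_{ab}=E^{ji}_{ba}$, since $\mathsf E_{ba}$ is the adjoint of $\mathsf E_{ab}$. Modulo $\mathfrak m$, these are the data of Theorem~\ref{thTR}.

\begin{theorem}\label{thTR2}
Apply the topological recursion to the curve $\bigsqcup_{i\in\St}U_i$ with the initial data given by \eqref{data} and \eqref{deformed}. For $n\ge1$ and $2g-2+n>0$,
\[
\mathcal G_{g,n}=\omega_{g,n}[f_1,\dots,f_n].
\]
The two remaining cases are
\[
\mathcal G_{0,1}=\sum_a\big\langle F_{1,a},\lla\tau_a\rra_0^{\mathbf y}\big\rangle,\qquad\mathcal G_{0,2}=\sum_{a,b}\big\langle F_{1,a},M_{ab}\,\sC\tilde F_{2,b}\big\rangle .
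\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thcohft} and Lemma~\ref{lemroot}, $\mathcal G_{g,n}$ is a sum of contractions of stable graphs. These have $n$ legs carrying the $F_j$ and any number of extra legs carrying $e^{uh}\mathbf x$. Their edges carry $B$, and their vertices receive any number of insertions of $T$.

Let $2g-2+n>0$. Forgetting the extra legs and stabilizing gives a stable graph $\Gamma$ of type $(g,n)$. The original graph is recovered from $\Gamma$ in two steps. First subdivide the edges and legs by chains of genus zero vertices. Then graft extra legs and rooted genus zero trees onto the vertices, with at least one graft at each new vertex. These decorations have no automorphisms, because the $s_l$ label the extra legs. So we may sum over $\Gamma$ with weight $1/|\Aut\Gamma|$, and then over all its decorations.

A single insertion at a vertex is either $T$, an extra leg, or an edge leading to a genus zero vertex with its own insertions. Hence the sum of all single insertions satisfies \eqref{tree}, and equals $\mathbf y$. The brackets count only vertices that are stable without their $T$-insertions. Indeed $T=O(u^2)$, whereas a non-zero genus zero integral has at least three exponents equal to $0$.

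A vertex in a chain now contributes $M$. So the chains on an edge sum to $\mathsf E$, and those on the $j$-th leg sum to $\tilde F_j$. A vertex $v$ of $\Gamma$ receives the additional factor $x_v=\lla\prod_k\tau_{a(k)}\rra_{g(v)}^{\mathbf y}\in K\otimes\mathcal R$. For $(g,n)=(0,1)$ and $(0,2)$, the graph is a single tree or a single chain with trees attached. The same summation gives the last two formulas.

In the stable case, the coefficients of $\tilde F_j$ lie in $\Kp\otimes\mathcal R$, so Lemma~\ref{lemloc} applies to $\Gamma$. Since $\chi_i$ is a character, it sends $\lla\cdots\rra^{\mathbf y}$ to $\lla\cdots\rra^{\chi_i(\mathbf y)}$. We obtain the graph sum of Theorem~\ref{thgraph} for the data \eqref{deformed} without the shifts.

The shifts come from the string equation, as in \cite{IZ}. Let $\mathcal F_g(y)=\lla\ \rra_g^y$ and $y(w)=\mathsf S_wy-w$. Then $\partial_wy_d(w)=y_{d+1}(w)-\delta_{d0}$, and the string equation gives
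\[
\partial_w\mathcal F_g(y(w))=-\tfrac12\,\delta_{g0}\,y_0(w)^2 .
\]
So $\mathcal F_g(y(w))-\mathcal F_g(y)$ vanishes for $g\ge1$, and has degree at most $2$ in $y$ for $g=0$. Differentiate $k$ times in $y$ at fixed $w$, where $2g-2+k>0$. Identifying $\tau_a$ with $u^a$, we find
\[
\lla\tau_{a_1}\cdots\tau_{a_k}\rra_g^y=\lla\mathsf S_w\tau_{a_1}\cdots\mathsf S_w\tau_{a_k}\rra_g^{y(w)} .
\]
Use this with $w=w_{i(v)}$ at each vertex of $\Gamma$. The result is the graph sum of Theorem~\ref{thgraph} for the data \eqref{deformed}.
\end{proof}

\section{Example: the small quantum group of $\mathfrak{sl}_2$}

Let $\ell\ge3$ be odd, and let $\cC$ be the category of modules over the small quantum group of $\mathfrak{sl}_2$ at a primitive $\ell$-th root of unity. This is a factorizable ribbon Hopf algebra of dimension $\ell^3$; see for instance \cite{DGGPR}. The simple modules $S_1,\dots,S_\ell$ are self-dual, with $\dim S_m=m$. Only $S_\ell$ is projective, and $\dim P_m=2\ell$ for $m<\ell$. The blocks are $\{\ell\}$ and the pairs $\{m,\ell-m\}$.

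The dimension is a character of $K$ that does not vanish on $H^2$. By Lemma~\ref{lemH} it equals $\chi_\ell$, and so $\Delta_\ell=\ell^3$. In the range of Theorem~\ref{thverlinde}, the rank is $\ell^{3g-3}\prod_j\dim X_j$. The spectral curve has a single ramification point, and
\[
\omega_{0,1}=-\ell^{-3/2}\,\frac{\sin(\sqrt{tc/12}\,\zeta)}{\sqrt{tc/12}}\,\zeta\,\dd\zeta,\qquad\omega_{0,2}=\frac1\ell\sum_{m=1}^\ell\mathcal B_m(\zeta_1-\zeta_2)\,\dd\zeta_1\dd\zeta_2 .
\]
The edge weights satisfy
\[
1-(u+v)\sum_{a,b}E_{ab}u^av^b=\frac1\ell\sum_{m=1}^\ell e^{h_m(u+v)} .
\]
For a curve obtained from a one-dimensional CohFT as in \cite{DOSS}, the left side factors as $R(u)R(v)$. Here it does not when $t\ne0$, because $S_1$ and $S_\ell$ have different twists. So this curve lies outside the class used in \cite{ABO}.

\section{Discussion about non-admissible labels}

Theorem~\ref{thch} holds for all labels, but Theorem~\ref{thcohft} does not extend to them, whatever the choice of state space.

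\subsection{An obstruction for every non-semisimple category}

\begin{theorem}\label{thno}
The following are equivalent.
\begin{itemize}
\item[$(i)$] $\cC$ is semisimple.
\item[$(ii)$] There exist a CohFT $\Omega'$ and vectors $v_X$ in its state space, indexed by the objects of $\cC$, such that $\Omega'_{g,n}(v_{X_1},\dots,v_{X_n})=\Ch_t\,\cZ_{g,n}(\vec X)$ for all labelings with $n\ge1$.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem~\ref{thcohft} shows that $(i)$ implies $(ii)$. Assume $(ii)$. Then
\[
\dim\Hom(Y,X)=\Omega'_{0,3}(v_Y,v_{X^*},v_\one),
\]
so the functions $\dim\Hom(-,X)$ span a finite-dimensional space. By Auslander's theorem \cite{Au}, this function determines $X$ up to isomorphism. The functions attached to the indecomposable objects are therefore linearly independent over $\mathbb Z$. Being integer-valued, they are independent over $\mathbb C$. Hence $\cC$ has finitely many indecomposable objects.

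Suppose that $\cC$ is not semisimple, so that $\one$ is not projective. We use additive functions on the Auslander--Reiten quiver, in the manner of \cite{HPR}. The categorical dimension $d$ is additive on short exact sequences. It vanishes on each projective $P$, since otherwise $\one$ would be a summand of $P\otimes P^*$. The modified trace makes $\End(\bigoplus_\lambda P_\lambda)$ a symmetric algebra. So the Auslander--Reiten translation is the square of the syzygy functor, and it preserves $d$.

Riedtmann's theorem \cite{Ri} describes the stable Auslander--Reiten quiver of an algebra with finitely many indecomposable modules. Each component is a quotient of the translation quiver $\mathbb Z\mathsf D$ of a simply laced Dynkin diagram $\mathsf D$. Pull $d$ back from the component of $\one$. It is constant on translation orbits, so it defines a function on the vertices of $\mathsf D$. The almost split sequences give $2d(a)=\sum_{b\sim a}d(b)$ at every vertex $a$. The Cartan matrix of $\mathsf D$ is invertible, so $d=0$ on this component. This contradicts $d(\one)=1$.
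\end{proof}

\subsection{Closed surfaces}

The failure can already be seen with no labels at all. Consider the modular category of $N\ge1$ pairs of symplectic fermions \cite{Ru,FGR}. It is a direct sum $\cC_0\oplus\cC_1$ with the following structure.

The tensor subcategory $\cC_0$ consists of the modules over the Hopf algebra $\bigwedge\mathfrak h\rtimes\langle k\rangle$. Here $\dim\mathfrak h=2N$, the grouplike element $k$ is the parity, and $x\in\mathfrak h$ has coproduct $x\otimes1+k\otimes x$. The simple objects of $\cC_0$ are $\one$ and the odd line $\one'$. The category $\cC_1$ is semisimple with two simple objects. The tensor product of two simple objects of $\cC_1$ is free of rank one over $\bigwedge\mathfrak h$.

\begin{proposition}\label{propSF}
Put $a=4^N$. For $g\ge2$,
\[
\operatorname{rank}\cZ_{g,0}=2\,(4a)^{g-1}+\frac{a-1}2\,a^{g-1}.
\]
No CohFT, with or without unit, has these numbers as the degree zero parts of its classes $\Omega_{g,0}$.
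\end{proposition}

\begin{proof}
We first compute $\mathbb F$. Each simple object $Y$ of $\cC_1$ contributes $Y^*\otimes Y$. This is an indecomposable projective object mapping onto $\one$, so it is $P_1$.

The contribution of $\cC_0$ is the dual of the adjoint module. For $x\in\mathfrak h$ we have $\mathrm{ad}_x(y)=xy-kykx$. Hence $\mathrm{ad}_x(y)=0$ and $\mathrm{ad}_x(yk)=2xyk$ for $y\in\bigwedge\mathfrak h$. The adjoint module is therefore $U\oplus P_1$, where $U=(\one\oplus\one')^{\oplus a/2}$. Both summands are self-dual, so
\[
\mathbb F\cong U\oplus P_1^{\oplus3}.
\]

In $K$ we have $[P_1]=[U]$ and $[U]^2=a[U]$. Expand $\Hom(\mathbb F^{\otimes g},\one)$ into $4^g$ terms. The term $U^{\otimes g}$ contributes $a^g/2$. Each of the others contains a factor $P_1$ and contributes $\langle p_1,[U]^{g-1}\rangle=a^{g-1}/2$. Summing gives the stated rank.

In any CohFT, let $W$ be the endomorphism of the state space defined by the degree zero part of $\Omega_{1,2}$. Degenerating to a cycle of $g-1$ curves of genus one shows that the degree zero part of $\Omega_{g,0}$ is $\Tr W^{g-1}$. If this equalled the stated rank for all $g\ge2$, then $a$ would be an eigenvalue of $W$ with multiplicity $(a-1)/2$. This is not an integer.
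\end{proof}

\end{document}
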